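\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,hyperref}

\newcommand{\gmax}{g_{\mathrm{max}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\title{On the small mass limit of a free boundary problem for cell polarization with an arbitrary analytic signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{Abstract}
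We consider the stationary obstacle problem for cell polarization as the prescribed mass $M$ tends to zero. For every nonconstant real-analytic signal, in any dimension, we prove that the normalized solution $u_M/M$ converges to a measure and that the free boundary has no singular points once $M$ is small. The maxima of the signal may be arbitrarily degenerate and need not be isolated. On surfaces we compute the limit measure and the asymptotics of the Lagrange multiplier from Newton polygons, and find exactly four types of local behavior. Convergence and regularity both fail for some $C^\infty$ signals with two maxima.
}

\section{Introduction}

A cell is polarized when certain proteins gather on one part of its membrane, typically where an external chemical signal is strongest. Niethammer, R\"oger and Vel\'azquez \cite{NRV20} modeled this by a bulk-surface reaction-diffusion system. They showed that, in a suitable limit, its steady states solve an obstacle problem on the membrane with a prescribed total mass of active protein. The evolution problem is treated in \cite{LNRV21}, and its behavior for small mass in \cite{NRV26}. The present paper concerns steady states of small mass.

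Let $\Gamma$ be a closed, connected, smooth Riemannian manifold of dimension $n\geq2$; in the model, $\Gamma$ is a surface in $\RR^3$. Given a smooth signal $g:\Gamma\to(0,1)$ and $M>0$, one looks for a function $u_M\ge0$ and a number $\alpha_M$ such that
\begin{equation}\label{eq:u}
\begin{cases}
-\Delta_\Gamma u_M\geq(1+\alpha_M)g-1&\text{on }\Gamma,\\
-\Delta_\Gamma u_M=(1+\alpha_M)g-1&\text{on }\{u_M>0\},\\
\int_\Gamma u_M\dd S=M.
\end{cases}
\end{equation}
We write
\[
\gmax=\max_\Gamma g,\qquad f=\gmax-g,\qquad S=\{f=0\},\qquad \beta=\gmax-\frac1{1+\alpha_M}.
\]
Then $w_\beta=u_M/(1+\alpha_M)$ solves
\begin{equation}\label{eq:w}
w_\beta\geq0,\qquad-\Delta_\Gamma w_\beta\geq\beta-f\ \text{ on }\Gamma,\qquad-\Delta_\Gamma w_\beta=\beta-f\ \text{ on }\{w_\beta>0\}.
\end{equation}
The limit $M\to0$ corresponds to $\beta\to0$. With $\alpha_0=(1-\gmax)/\gmax$, we have $\alpha_M-\alpha_0=(1+o(1))\beta/\gmax^2$.

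It is shown in \cite{NRV20} that the support of $u_M$ shrinks to $S$. The finer behavior on surfaces was studied by Flores Sep\'ulveda, Niethammer and Vel\'azquez \cite{FNV26}. For nondegenerate maxima they prove that $u_M/M$ converges to a sum of Dirac masses, that the rescaled free boundary converges to an ellipse, and that the free boundary is smooth for small $M$. They also obtain blow-up limits when $f$ is asymptotic to a positive homogeneous function, and in two further degenerate examples. Other degeneracies are discussed there at a formal level, and regularity of the free boundary is proved only in the nondegenerate case.

We remove the nondegeneracy assumption altogether. Our only hypothesis is the following.
\begin{itemize}
\item[(A)] Every $p\in S$ is the center of a chart of class $C^4$ in which $g$ is real-analytic and nonconstant.
\end{itemize}
It holds for every nonconstant analytic $g$ on an analytic $\Gamma$. By Lemma \ref{lem:finite}, it also holds for every smooth $g$ whose maxima are isolated and of finite order, meaning that $S$ is finite and $f\geq c\dist(\cdot,S)^N$ for some $N$.

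\begin{mainthm}\label{thm:main}
Assume \textup{(A)}. Then the following hold.
\begin{enumerate}
\item There exist $c>0$, a rational number $\kappa>1$, an integer $k\geq0$ and a probability measure $\mu$ supported in $S$ such that, as $M\to0$,
\[
M=(c+o(1))\,\beta^\kappa|\log\beta|^k,\qquad\frac1Mu_M\rightharpoonup\mu .
\]
The exponents are determined by $M\asymp\beta\int_\Gamma\dist(x,\{f\geq\beta\})^2\dd S$.

\item There exist $M_0,C_0>0$ such that, for every $M<M_0$,
\[
\{f\leq\beta\}\subset\{u_M>0\}\subset\{f\leq C_0\beta\}
\]
and the free boundary has no singular points. That is, $\partial\{u_M>0\}$ is a closed smooth hypersurface with $\{u_M>0\}$ on one side of it. It is analytic if $\Gamma$ and $g$ are. Moreover, $\overline{\{u_M>0\}}\setminus\{f<\beta\}$ is diffeomorphic to $\{f=\beta\}\times[0,1]$. On a surface, the component of $\{u_M>0\}$ around an isolated maximum is a disc.

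\item Let $p\in S$, and let $f_\gamma$, of degree $\gamma$, be the first nonzero homogeneous term in the Taylor expansion of $f$ at $p$. Then
\[
\beta^{-1-2/\gamma}\,w_\beta\big(\exp_p(\beta^{1/\gamma}z)\big)\to W_p(z)\quad\text{in }C^1_\loc(T_p\Gamma),
\]
where $W_p\geq0$ solves $-\Delta W_p=(1-f_\gamma)\mathbf 1_{\{W_p>0\}}$. The set $\{W_p>0\}$ is star-shaped, possibly unbounded, and has analytic boundary. The rescaled free boundaries converge to $\partial\{W_p>0\}$ locally in the Hausdorff sense.
\end{enumerate}
\end{mainthm}

Free boundaries in the obstacle problem can be singular \cite{Sch77}. For monotone families of boundary data, singular points are known to be absent for almost every parameter when $n\leq4$ \cite{FROS20}, and the preprint \cite{Kim26} treats $n=5$. In our situation they are absent for every small value of the parameter, in every dimension.

In \cite{FNV26} regularity is inherited from the explicit limit profile. This argument is not available in general, since blow-up limits at moving points can have singular free boundaries (Section \ref{ssect:examples}). We show instead that, near every point and at the appropriate scale, $f$ satisfies Euler's identity approximately, for a dilation whose center may be very far away. The distance to the center is at most a power of $1/\beta$, while the influence of the far field decays faster than any power of $\beta$. This gives a cone of monotonicity, by a sign argument in the spirit of \cite{Caf98}. The scale we use is modeled on the one introduced for Schr\"odinger operators by Fefferman and Phong \cite{Fef83} and by Shen \cite{She95}. Part (1) also rests on the theorem of Comte, Lion and Rolin \cite{CLR00} on subanalytic integrals.

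For $n=2$ we determine $\kappa$, $k$ and $\mu$. Let $p\in S$, and take coordinates $(x,y)$ as in (A) in which $f(0,\cdot)$ vanishes to order exactly $\gamma$. The Newton polygon of $f$ is the boundary of the convex hull of the quadrants $(I,J)+[0,\infty)^2$, where $x^Iy^J$ runs over the monomials of $f$. We introduce the following data.
\begin{itemize}
\item $(i,q)$ is the last vertex with $q\geq3i$, and $c_0x^iy^q$ is the corresponding term of $f$.
\item $-1/a$, with $1\leq a\leq\infty$, is the slope of the edge to the right of $(i,q)$. If $a<\infty$, then $f^{[a]}$ is the sum of the terms of $f$ on this edge. If $i>0$, then $-1/b$ is the slope of the edge to the left.
\item $h=(i+qa)/(1+3a)$, read as $q/3$ if $a=\infty$. Thus $(h,3h)$ lies on the polygon.
\end{itemize}
We call the coordinates \emph{adapted} if $a=\infty$, or if all complex roots of $f^{[a]}(1,\cdot)$ have multiplicity less than $3h$. Such coordinates always exist (Lemma \ref{lem:adapted}). The notion is analogous to Varchenko's \cite{Var76}, with the ray $\{(t,3t)\}$ in place of the diagonal.

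For a nonconstant polynomial $P\geq0$ in one variable, let $\mm(P)=\int_\RR W$, where $W\geq0$ is the compactly supported solution of $W''\leq P-1$ with equality on $\{W>0\}$. For even $q$ we have
\begin{equation}\label{eq:mq}
\mm_q:=\mm(\eta^q)=\frac{2q}{3(q+3)}(q+1)^{3/q}.
\end{equation}
Finally, if $G$ is the matrix of the metric, we put $\omega=\sqrt{\det G}/(G^{-1})_{22}$.

\begin{mainthm}\label{thm:surface}
Let $n=2$ and assume \textup{(A)}. Take adapted coordinates at $p\in S$. Set $h_p=h$, and set $k_p=1$ if $q=3i$ and $k_p=0$ otherwise. Then, in a neighborhood of $p$,
\[
\frac{w_\beta}{\beta^{1+1/h_p}|\log\beta|^{k_p}}\rightharpoonup\mu_p,
\]
where $\mu_p$ is the following finite, nonzero measure.
\begin{enumerate}
\item If $a=1$, then $h=\gamma/4$ and $\mu_p=\big(\int_{T_p\Gamma}W_p\big)\delta_p$.
\item If $q>3i$ and $1<a<\infty$, then $\mu_p=\omega(p)\big(\int_\RR\mm(f^{[a]}(\xi,\cdot))\dd\xi\big)\delta_p$.
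\item If $q=3i$, then $\mu_p=2\,\omega(p)\,\mm_q\,c_0^{-3/q}\big(\frac1{i+qb}-\frac1{i+qa}\big)\delta_p$.
\item If $q>3i$ and $a=\infty$, then $\mu_p$ is carried by the curve $\{y=0\}$. Its density with respect to arc length is $\mm_q(\partial_{\mathbf n}^qf/q!)^{-3/q}$, where $\mathbf n$ is the unit normal.
\end{enumerate}
Let $(h_*,k_*)$ be the lexicographic maximum of the pairs $(h_p,k_p)$. Then $\kappa=1+1/h_*$ and $k=k_*$. Up to normalization, $\mu$ equals $\mu_p$ near each point where this maximum is attained, and it vanishes near all other points.
\end{mainthm}

Theorems 3 and 4 of \cite{FNV26} concern instances of cases (2) and (1), respectively. The formal computations in Sections 7.1 and 7.2 of that paper concern instances of cases (4) and (3).

Hypothesis (A) cannot be replaced by smoothness, even for isolated maxima.

\begin{mainthm}\label{thm:smooth}
On every $\Gamma$ there is $g\in C^\infty(\Gamma;(0,1))$ with $S=\{p_1,p_2\}$ such that both $\delta_{p_1}$ and $\delta_{p_2}$ are limit points of $u_M/M$ as $M\to0$. Moreover, along a sequence $M_j\to0$, the free boundary contains points at which $\{u_{M_j}=0\}$ has density zero.
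\end{mainthm}

An example in which the mass oscillates between two maxima for large times, in a limit of the evolution problem without diffusion, is given in \cite{NRV26}.

Section \ref{sect:prelim} gathers the known results that we use. Part (1) of Theorem \ref{thm:main} is proved in Section \ref{sect:analytic}, and parts (2) and (3) in Section \ref{sect:reg}. Sections \ref{sect:newton} and \ref{sect:flat} contain the proofs of Theorems \ref{thm:surface} and \ref{thm:smooth}. Section \ref{sect:misc} gives examples and discusses signals of lower regularity.

\section{Preliminaries}\label{sect:prelim}

The letters $c$ and $C$ stand for positive constants independent of $\beta$. In a $C^4$ chart, $\Delta_\Gamma$ takes the form
\[
L=\vartheta^{-1}\operatorname{div}(\vartheta H\nabla\,\cdot\,)=H^{ij}\partial_{ij}+\tau^i\partial_i,\qquad H=G^{-1},\quad\vartheta=\sqrt{\det G},
\]
with $H,\vartheta$ bounded in $C^3$, $H\geq cI$ and $\vartheta\geq c$. These bounds survive the changes of variables $x=x_0+\rho z$ with $\rho\leq1$, and all operators $L$ below are assumed to satisfy them.

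We say that $W$ solves the obstacle problem with datum $F$ if
\begin{equation}\label{eq:obst}
W\geq0,\qquad LW\leq F-1,\qquad LW=F-1\ \text{ in }\{W>0\}.
\end{equation}
Then $LW=(F-1)\mathbf 1_{\{W>0\}}$ almost everywhere, and (see \cite[Chapter 1]{Fri82})
\begin{equation}\label{eq:C11}
\|W\|_{C^{1,1}(B_1)}\leq C\big(\|W\|_{L^\infty(B_2)}+\|F-1\|_{C^1(B_2)}\big).
\end{equation}
If $V\geq0$ and $-LV\leq\theta$ weakly in $B_r$, where $\theta\geq 0$ and $r>0$, then \cite[Theorem 8.17]{GT83} gives
\begin{equation}\label{eq:lmp}
\sup_{B_{r/2}}V\leq C\Big(\fint_{B_r}V^2\Big)^{1/2}+C\theta r^2.
\end{equation}
Recall also that if $V$ is Lipschitz and $LV\geq0$ in $\{V>0\}$, then $V_+$ is a weak subsolution. The next lemma is standard, and follows by comparison with paraboloids.

\begin{lem}[Nondegeneracy]\label{lem:nondeg}
Let $r\leq1$, $\theta>0$ and $V\in C(\overline{B_r})$.
\begin{enumerate}
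\item If $LV\geq\theta$ in $\{V>0\}$ and $0\in\overline{\{V>0\}}$, then $\max V\geq c\theta r^2$.
\item If $V\geq0$ and $-LV\geq\theta$ in $B_r$, then $V\geq c\theta r^2$ in $B_{r/2}$.
\end{enumerate}
\end{lem}

\begin{prop}[\cite{Caf77,KN77}]\label{prop:caf}
Let $W\in C^{1,1}$ solve \eqref{eq:obst}, with $F$ and the coefficients smooth. Let $z_0\in\partial\{W>0\}$ be such that $F(z_0)>1$ and $\{W=0\}$ has positive density at $z_0$. Then, near $z_0$, the set $\{W>0\}$ is one side of a smooth hypersurface. This hypersurface is analytic if $F$ and the coefficients are.
\end{prop}

In what follows, \emph{subanalytic} means globally subanalytic. This class contains the restrictions of analytic functions to compact cubes. It is stable under algebraic operations, rational powers, suprema and infima.

\begin{prop}\label{prop:sub}
\begin{enumerate}
\item A subanalytic family of nonempty sets has a subanalytic selection \cite{vdDM96}.
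\item A subanalytic function $\phi(\beta)$ is given, for small $\beta>0$, by a convergent Laurent series in a root of $\beta$ \cite{vdD86}. In particular, $\beta\phi'(\beta)\to0$ if $\phi$ is bounded.
\item If $\phi(x,\beta)$ is subanalytic and integrable in $x$ for each $\beta$, then $\int\phi(x,\beta)\dd x$ is a finite sum of products of subanalytic functions of $\beta$ and logarithms of such functions \cite{CLR00,CM11}.
\end{enumerate}
\end{prop}

By (2), the integral in (3) either vanishes for small $\beta$ or equals $(A+o(1))\beta^r|\log\beta|^l$, with $A\neq0$, $r$ rational and $l\geq0$ an integer.

The basic properties of \eqref{eq:w} are known for $n=2$ \cite{NRV20}. We include a short proof for all $n$.

\begin{lem}\label{lem:basic}
Let $f\not\equiv0$ be continuous with $\min f=0$. For small $\beta>0$, problem \eqref{eq:w} has a unique solution. It is nondecreasing in $\beta$ and depends continuously on $\beta$ in $C^1(\Gamma)$. Moreover, $w_\beta\leq C\beta$, $w_\beta>0$ on $\{f<\beta\}$, and $\max_{\supp w_\beta}f\to0$ as $\beta\to0$.
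\end{lem}

\begin{proof}
Poincar\'e's inequality gives $\|v\|_{H^1}\leq C(\|\nabla v\|_{L^2}+\int fv)$ for $v\geq0$. Hence $\int\frac12|\nabla v|^2+(f-\beta)v$ has a minimizer among nonnegative functions, and this minimizer solves \eqref{eq:w}. Any solution satisfies $\int|\nabla w|^2+\int fw=\beta\int w$. Thus $\|w\|_{H^1}\leq C\beta$, and $w\leq C\beta$ by \eqref{eq:lmp}. Also, $w$ vanishes somewhere, because $\int(f-\beta)>0$.

Let $\tilde w$ solve \eqref{eq:w} with a right-hand side that is at least $\beta-f$ on $\{w>0\}$. Then $(w-\tilde w)_+$ is subharmonic, hence constant, hence zero. This comparison principle gives uniqueness and monotonicity. Continuity follows from uniqueness and $W^{2,p}$ bounds. The last two claims follow from Lemma \ref{lem:nondeg}.
\end{proof}

We write $m(\beta)=\int_\Gamma w_\beta\dd S$, so that $M=m(\beta)/(\gmax-\beta)$ is a continuous, strictly increasing function of $\beta$. Any solution of \eqref{eq:u} has $1+\alpha_M>0$ and $\beta>0$, as one sees by testing with $u_M$. By Lemma \ref{lem:nondeg}(2), $M\to0$ forces $\beta\to0$. Thus \eqref{eq:u} is uniquely solvable for small $M$, and it suffices to study $w_\beta$.

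The last lemma of this section is a classical finite determinacy statement.

\begin{lem}\label{lem:finite}
Let $f$ be smooth near $0\in\RR^n$, with $f(0)=0$ and $f\geq c|x|^N$. Then $f$ is a polynomial in some $C^4$ chart centered at $0$.
\end{lem}

\begin{proof}
Write $f=T+r$, where $T$ is the Taylor polynomial of a large degree $D$. The inequality $|x||\nabla T|\geq c|T|$ of Bochnak and \L ojasiewicz \cite{BL71} shows that $f_s=T+sr$ satisfies $|\nabla f_s|\geq c|x|^{N-1}$ near $0$, for $s\in[0,1]$. If $D$ is large in terms of $N$, the field $-r\nabla f_s/|\nabla f_s|^2$ is therefore of class $C^4$ and is $O(|x|^2)$. Its flow $\Phi_s$ satisfies $\frac{d}{ds}(f_s\circ\Phi_s)=0$, so $f\circ\Phi_1=T$.
\end{proof}

\section{Maxima described by an analytic function}\label{sect:analytic}

\subsection{Preliminary computations}

In Sections \ref{sect:analytic} to \ref{sect:newton} we assume (A). Fix finitely many closed cubes whose interiors cover $S$, each centered at a point of $S$ and contained in a chart as in (A). They contain $\supp w_\beta$ for small $\beta$. We work in one such cube $Q$.

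Since $f$ is analytic and nonconstant, there is $d$ such that $\max_{1\leq|\nu|\leq d}|\partial^\nu f|\geq c$ on $Q$. For $x\in Q$ we define the scale
\[
\rho=\rho(x,\beta)=\min_{1\leq|\nu|\leq d}\Big(\frac{\nu!\,\beta}{|\partial^\nu f(x)|}\Big)^{1/|\nu|}.
\]
It is increasing in $\beta$ and satisfies $c\beta\leq\rho\leq C\beta^{1/d}$. The rescalings
\begin{equation}\label{eq:rescale}
F(z)=\frac{f(x+\rho z)}\beta,\qquad W(z)=\frac{w_\beta(x+\rho z)}{\beta\rho^2}
\end{equation}
solve \eqref{eq:obst} for the rescaled operator.

Let $P=P_{x,\beta}$ be the Taylor polynomial of $F$ of degree $d$ at $0$. It belongs to the set $\cP$ of polynomials of degree at most $d$ whose nonconstant coefficients have maximal modulus $1$. Both $\rho$ and $P$ are subanalytic in $(x,\beta)$. The derivatives of $F$ of order $d+1$ are $O(\rho^{d+1}/\beta)=O(\rho)$. Setting $R_\beta=|\log\beta|^{2d}$, we obtain, uniformly in $x\in Q$,
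\begin{equation}\label{eq:taylor}
|F-P|+|\nabla(F-P)|\leq C\rho R_\beta^{d+1}=o(1)\quad\text{in }B_{4R_\beta}.
\end{equation}

The sublevel sets of a polynomial in $\cP$ are thin at large scales. This gives the following decay estimate.

\begin{lem}\label{lem:decay}
Let $P\in\cP$, $\Lambda\geq1$, $\theta\geq0$ and $R\geq2$. Let $V\geq0$ be continuous, with $-LV\leq\theta$ weakly in $B_R$ and $V=0$ on $\{|P|>\Lambda\}$. Then
\[
\sup_{B_s}V\leq C\theta s^2+Ce^{-cR^{1/d}}\sup_{B_R}V\qquad\text{for }1\leq s\leq R/2.
\]
The constants depend only on $n$, $d$, $\Lambda$ and the bounds on $L$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ with $C\varepsilon^{1/2}\leq1/2$, where $C$ is the constant in \eqref{eq:lmp}. Let $1\leq r\leq s$ and $z\in B_{2s}$, and suppose that $\{|P|\leq\Lambda\}$ fills at least a fraction $\varepsilon$ of $B_r(z)$. The Remez inequality \cite{BG73} gives $|P|\leq(4n/\varepsilon)^d\Lambda$ in $B_r(z)$, and so $|\partial^\nu P(z)|\leq Cr^{-|\nu|}$. Expanding the derivatives of $P$ around $z$, we get
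\[
1\leq\max_{1\leq|\nu|\leq d}|\partial^\nu P(0)|\leq C\max_{1\leq j\leq d}r^{-j}s^{j-1}\leq Cs^{d-1}r^{-d}.
\]
This is false for $r=C_1s^{1-1/d}$ with $C_1$ large. This choice satisfies $r\leq s$ when $s\geq s_0$.

Let $\phi(t)=\sup_{B_t}V$ and $s_0\leq s\leq R/2$. With the above $r$, estimate \eqref{eq:lmp} gives $\phi(t)\leq\frac12\phi(t+r)+C\theta r^2$ whenever $s\leq t\leq2s-r$. Applying this $\lfloor s/r\rfloor$ times yields
\[
\phi(s)\leq e^{-cs^{1/d}}\phi(2s)+C\theta s^2.
\]
After increasing $s_0$ we may assume that $e^{-cs^{1/d}}\leq1/8$. We iterate along $s,2s,4s,\dots$ until the radius lies in $(R/2,R]$. The terms containing $\theta$ add up to at most $C\theta s^2$, and the last factor is at most $e^{-c(R/4)^{1/d}}$. The case $s<s_0$ follows from the monotonicity of $\phi$, after enlarging $C$.
\end{proof}

Note that $e^{-cR_\beta^{1/d}}=e^{-c|\log\beta|^2}$ is smaller than any power of $\beta$.

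\begin{prop}\label{prop:apriori}
There is $C_0\geq1$ such that, for small $\beta$, we have $\supp w_\beta\subset\{f\leq C_0\beta\}$. Moreover, for all $x\in Q$,
\begin{equation}\label{eq:growth}
W(z)\leq C(1+|z|)^2\quad\text{in }B_{2R_\beta}.
\end{equation}
If $f(x)\leq\beta/2$, then $w_\beta(x)\geq c\beta\rho^2$.
\end{prop}

\begin{proof}
Let $\bar\beta=f(x)$ be the maximum of $f$ on $\supp w_\beta$. It tends to zero by Lemma \ref{lem:basic}. We may assume $\bar\beta\geq4\beta$. Put $\bar\rho=\rho(x,\bar\beta)$ and
\[
V(z)=\frac{w_\beta(x+\bar\rho z)}{\bar\beta\bar\rho^2},\qquad\bar F(z)=\frac{f(x+\bar\rho z)}{\bar\beta}.
\]
Then $LV=(\bar F-\beta/\bar\beta)\mathbf 1_{\{V>0\}}$ and $V\leq C\bar\beta^{-2}$. By \eqref{eq:taylor}, $V=0$ on $B_{R_{\bar\beta}}\cap\{|P_{x,\bar\beta}|>2\}$. Lemma \ref{lem:decay} gives
\[
\sup_{B_1}V\leq C\beta/\bar\beta+o(1).
\]
On the other hand, $\bar F(0)=1$ and $|\nabla\bar F|\leq C$ in $B_1$. So $LV\geq1/4$ on $\{V>0\}\cap B_{r_0}$ for a fixed $r_0$, and Lemma \ref{lem:nondeg}(1) gives $\sup_{B_1}V\geq c$. Hence $\bar\beta\leq C_0\beta$.

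It follows that, for any $x\in Q$, $W$ vanishes on $B_{4R_\beta}\cap\{|P|>C_0+1\}$. Since $-LW\leq1$ and $W\leq C\beta^{-2}$, Lemma \ref{lem:decay} gives \eqref{eq:growth}. If $F(0)\leq1/2$, then $F\leq3/4$ in a ball of fixed radius, and Lemma \ref{lem:nondeg}(2) gives the last claim.
\end{proof}

\subsection{The limit problem}

Let $H$ be a constant positive definite matrix and $P\geq0$ a nonconstant polynomial. A \emph{profile} for $(H,P)$ is a solution $W$ of \eqref{eq:obst} in $\RR^n$, with $L=H^{ij}\partial_{ij}$ and datum $P$, such that $W\leq C(1+|z|)^2$ and $P$ is bounded on $\{W>0\}$.

\begin{lem}\label{lem:unique}
There is at most one profile for $(H,P)$. We denote it by $W_{H,P}$.
\end{lem}

\begin{proof}
If $W_1,W_2$ are profiles, then $(W_1-W_2)_+$ is a subsolution of at most quadratic growth that vanishes outside a sublevel set of $P$. A multiple of $P$ belongs to $\cP$, for a suitable $d$. Lemma \ref{lem:decay} with $\theta=0$ and $R\to\infty$ gives $W_1\leq W_2$.
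\end{proof}

\begin{prop}\label{prop:blowup}
Let $\beta_j,\sigma_j\to0$ and $x_j\to x_*$ in $Q$. Suppose that $f(x_j+\sigma_jz)/\beta_j$ converges locally uniformly to a nonconstant polynomial $P$. Then the profile for $(H(x_*),P)$ exists, and
\[
\frac{w_{\beta_j}(x_j+\sigma_jz)}{\beta_j\sigma_j^2}\to W_{H(x_*),P}(z)\quad\text{in }C^1_\loc(\RR^n).
\]
\end{prop}

\begin{proof}
Let $\rho_j$, $F_j$, $W_j$ be as in \eqref{eq:rescale}. Along a subsequence, $F_j-F_j(0)$ converges to an element of $\cP$, by \eqref{eq:taylor}. If $\sigma_j/\rho_j\to0$, then $P$ would be constant. If $\rho_j/\sigma_j\to0$, then the limit of $F_j-F_j(0)$ would vanish. So we may assume that $\sigma_j/\rho_j$ has a positive, finite limit.

By \eqref{eq:growth} and \eqref{eq:C11}, $W_j$ is bounded in $C^{1,1}_\loc$. By Proposition \ref{prop:apriori}, every limit point of the rescaled solutions is a profile for $(H(x_*),P)$. Lemma \ref{lem:unique} gives convergence of the whole sequence.
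\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let
\[
T_\beta=\{x\in Q:f(x)\leq C_0\beta\},\qquad\mathcal K=Q\times\{P\in\cP:0\leq P(0)\leq C_0\}.
\]
The set $\mathcal K$ is compact. We first claim that there is $\Psi\in C(\mathcal K)$ such that
\begin{equation}\label{eq:Psi}
\sup_{x\in T_\beta}\Big|\frac{w_\beta(x)}{\beta\rho(x,\beta)^2}-\Psi(x,P_{x,\beta})\Big|\to0\quad\text{as }\beta\to0.
\end{equation}
Let $\mathcal K_0\subset\mathcal K$ be the closed set of limits of sequences $(x_j,P_{x_j,\beta_j})$ with $\beta_j\to0$ and $x_j\in T_{\beta_j}$. On $\mathcal K_0$, put $\Psi(x,P)=W_{H(x),P}(0)$. By Proposition \ref{prop:blowup}, the quotient in \eqref{eq:Psi} converges to $\Psi(x,P)$ along every such sequence with limit $(x,P)$. A diagonal argument then shows that $\Psi$ is continuous on $\mathcal K_0$. Any continuous extension to $\mathcal K$ satisfies \eqref{eq:Psi}, by compactness.

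Next, let $N(\beta)=\int_{T_\beta}\rho^2\dd x$. This is positive and $O(\beta^{2/d})$. By Proposition \ref{prop:sub},
\begin{equation}\label{eq:N}
\beta N(\beta)=(c_Q+o(1))\,\beta^{\kappa_Q}|\log\beta|^{k_Q},\qquad c_Q>0,\quad\kappa_Q>1.
\end{equation}
Let $\pi_\beta$ be the image of the probability measure $N(\beta)^{-1}\rho^2\mathbf 1_{T_\beta}\dd x$ under $x\mapsto(x,P_{x,\beta})$. If $\phi$ is a polynomial function on $\mathcal K$, then $N(\beta)\int\phi\dd\pi_\beta$ is the integral of a subanalytic function. So $\int\phi\dd\pi_\beta$ either vanishes for small $\beta$ or is asymptotic to some $A\beta^r|\log\beta|^l$. Since it is bounded, it converges. By the Weierstrass approximation theorem, $\pi_\beta$ converges weakly to a measure $\pi$. Using \eqref{eq:Psi} and the fact that $w_\beta=0$ on $Q\setminus T_\beta$, we find
\begin{equation}\label{eq:localconv}
\frac1{\beta N(\beta)}\int_Q\varphi\,w_\beta\dd S\to\int_{\mathcal K}\varphi(x)\vartheta(x)\Psi(x,P)\dd\pi\qquad\text{for all }\varphi\in C(Q).
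\end{equation}
By \eqref{eq:N} and the monotonicity of $\rho$,
\begin{equation}\label{eq:Nlower}
N(\beta)\leq CN\Big(\frac\beta{2C_0}\Big)\leq C\int_{Q\cap\{f\leq\beta/2\}}\rho(x,\beta)^2\dd x.
\end{equation}
Hence $m(\beta)\geq c\beta N(\beta)$, by Proposition \ref{prop:apriori}.

Let $\beta^\kappa|\log\beta|^k$ be the largest of the orders \eqref{eq:N} over our finitely many cubes. By \eqref{eq:localconv} and a partition of unity near $S$, the measures $\beta^{-\kappa}|\log\beta|^{-k}w_\beta\dd S$ converge weakly. The limit is supported in $S$, and it is nonzero by the lower bound on $m$. This gives the two limits in (1).

Finally, let $D_\beta=\dist(\cdot,\{f\geq\beta\})$. On $Q\cap\{f\leq\beta/2\}$ we have $D_\beta\geq c\rho$. So \eqref{eq:localconv} and \eqref{eq:Nlower} give $m(\beta)\leq C\beta\int D_\beta^2$. Conversely, $w_{2\beta}\geq c\beta D_\beta^2$ by Lemma \ref{lem:nondeg}(2), and $m(2\beta)\leq Cm(\beta)$.
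\end{proof}

\section{Regularity of the free boundary}\label{sect:reg}

\subsection{An approximate Euler identity}

We write $\|\cdot\|$ for the largest modulus of the coefficients of a polynomial.

\begin{lem}\label{lem:euler}
There is $\delta>0$ with the following property. For all small $\beta$ and all $x\in T_\beta$, there exist $v\in\RR^n$ and $\lambda\in[0,2]$ such that
\[
|v|+\Big\|\Big(\frac v\rho+\lambda z\Big)\cdot\nabla P_{x,\beta}-P_{x,\beta}\Big\|\leq\beta^\delta.
\]
\end{lem}

\begin{proof}
Let $E(x,\beta)$ be the minimum of the left-hand side over $(v,\lambda)\in\RR^n\times[0,2]$. The function $\beta\mapsto\sup_{x\in T_\beta}E(x,\beta)$ is subanalytic. By Proposition \ref{prop:sub}(2), it suffices to show that it tends to zero.

If it does not, Proposition \ref{prop:sub} provides a subanalytic arc $x(\beta)\in T_\beta$ with $E(x(\beta),\beta)\geq c$ for small $\beta$. Consider $\rho$, $F$ and $P$ along this arc, and put
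\[
v=\beta x'(\beta),\qquad\lambda=\beta\rho'(\beta)/\rho(\beta).
\]
Since $x(\beta)$ is bounded, $v\to0$. Since $c\beta\leq\rho\leq C\beta^{1/d}$, the leading exponent of $\rho$ lies in $[1/d,1]$, and $\lambda$ converges to it. Differentiating the definition of $F$ gives
\[
\beta\,\partial_\beta F=\Big(\frac v\rho+\lambda z\Big)\cdot\nabla F-F.
\]
We take Taylor polynomials of degree $d$. The Taylor coefficients of $F$ of degree $d+1$ are $O(\rho)$, so
\[
\Big\|\Big(\frac v\rho+\lambda z\Big)\cdot\nabla P-P\Big\|\leq\|\beta\,\partial_\beta P\|+C|v|.
\]
The coefficients of $P$ are bounded subanalytic functions of $\beta$, so the right-hand side tends to zero. This is a contradiction.
\end{proof}

Looking at the constant coefficient, we obtain $|v\cdot\nabla f(x)-f(x)|\leq\beta^{1+\delta}$. Therefore
\begin{equation}\label{eq:vf}
v\cdot\nabla f(x)>0\qquad\text{if }\beta\leq f(x)\leq C_0\beta.
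\end{equation}
In particular, $f$ has no small positive critical values.

\subsection{A cone of monotonicity}

\begin{lem}\label{lem:sign}
Given $\Lambda$, there exist $c_1,R_1>0$ such that the following holds for all $R\geq R_1$ and $P\in\cP$. Let $Z$ be Lipschitz in $B_R$, and suppose that
\[
Z\leq e^{c_1R^{1/d}},\qquad\{Z>0\}\subset\{|P|\leq\Lambda\},\qquad LZ\geq\tfrac12\ \text{ in }\{Z>0\}.
\]
Then $Z\leq0$ in $B_{R/4}$.
\end{lem}

\begin{proof}
Lemma \ref{lem:decay}, applied to $Z_+$, gives $Z\leq Ce^{-(c-c_1)R^{1/d}}$ in $B_{R/2}$. If $Z$ were positive at a point of $B_{R/4}$, Lemma \ref{lem:nondeg}(1) would bound $\sup_{B_{R/2}}Z$ below by a fixed constant. This is impossible for $c_1=c/2$ and $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\Omega=\{w_\beta>0\}$. We know that $\{f<\beta\}\subset\Omega\subset\{f\leq C_0\beta\}$. The function $w_\beta$ is superharmonic in $\{f<\beta\}$, and this set has smooth boundary. If $w_\beta$ vanished at a point of $\{f=\beta\}$, Hopf's lemma would give a nonzero gradient at a minimum of $w_\beta$. Hence $\{f\leq\beta\}\subset\Omega$.

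\emph{Step 1: a differential inequality.} Let $x\in\partial\Omega\cap Q$, and take $v,\lambda$ from Lemma \ref{lem:euler}. Let $F$ and $W$ be as in \eqref{eq:rescale}, and let $R=R_\beta$. For $|e|\leq1$, define
\[
X(z)=\frac v\rho+\lambda z,\qquad X_e=X+\beta^\delta e,\qquad Z=X_e\cdot\nabla W-(1+2\lambda)W.
\]
All estimates in this step hold in $B_R$, uniformly in $x$ and $e$. We use repeatedly that a positive power of $\beta$ times any power of $R$ tends to zero.

By \eqref{eq:taylor}, \eqref{eq:growth} and \eqref{eq:C11},
\[
\|F\|_{C^1}+\|W\|_{C^{1,1}}\leq CR^{d+2}.
\]
Moreover, $\rho|X_e|\leq C(\beta^\delta+\beta^{1/d}R)$. Lemma \ref{lem:euler} and \eqref{eq:taylor} therefore give
\begin{equation}\label{eq:XF}
X_e\cdot\nabla F=F+o(1).
\end{equation}
The coefficients of the rescaled operator satisfy $|\nabla H|+|\tau|+|\nabla\tau|\leq C\rho$. In $\{W>0\}$, where $LW=F-1$, we compute
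\begin{align*}
L(X_e\cdot\nabla W)&=X_e\cdot\nabla(LW)+2\lambda LW-\lambda\tau\cdot\nabla W-(X_e\cdot\nabla H^{ij})\partial_{ij}W-(X_e\cdot\nabla\tau^i)\partial_iW\\
&=X_e\cdot\nabla F+2\lambda(F-1)+o(1).
\end{align*}
Together with \eqref{eq:XF}, this gives
\[
LZ=F-(F-1)+o(1)=1+o(1)\quad\text{in }\{W>0\}.
\]
The function $Z$ is Lipschitz and vanishes on $\{W=0\}$, so $\{Z>0\}\subset\{|P|\leq C_0+1\}$. Also,
\[
|Z|\leq C\beta^{-1}R^{d+3}\leq e^{c_1|\log\beta|^2}=e^{c_1R^{1/d}}.
\]
By Lemma \ref{lem:sign}, $Z\leq0$ in $B_1$ once $\beta$ is below a threshold independent of $x$ and $e$. Maximizing over $e$, we obtain
\begin{equation}\label{eq:cone}
X\cdot\nabla W+\beta^\delta|\nabla W|\leq(1+2\lambda)W\quad\text{in }B_1.
\end{equation}

\emph{Step 2: smoothness.} Let $|\zeta-X(0)|\leq\beta^\delta/2$. By \eqref{eq:cone}, $\zeta\cdot\nabla W\leq(1+2\lambda)W$ in a neighborhood of $0$ that does not depend on $\zeta$. Since $W(0)=0$, Gronwall's lemma gives $W(s\zeta)=0$ for small $s\geq0$. Thus $\{w_\beta=0\}$ contains a truncated open cone with vertex $x$, and in particular it has positive density at $x$.

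Since $f(x)>\beta$, Proposition \ref{prop:caf} applies in a smooth chart, or in an analytic chart if $\Gamma$ and $g$ are analytic. This proves the regularity of $\partial\Omega$. All directions close to $v$ point into $\{w_\beta=0\}$, so $v$ is transversal to $\partial\Omega$ and points out of $\Omega$.

\emph{Step 3: topology.} The set $K=\overline\Omega\setminus\{f<\beta\}$ is a compact manifold with boundary $\{f=\beta\}\sqcup\partial\Omega$. By \eqref{eq:vf} and Step 2, at each point of $K$ there is a vector along which $f$ strictly increases and which points strictly outward if the point lies on $\partial\Omega$. These conditions are open and convex. A partition of unity therefore gives a smooth vector field on $K$ satisfying them everywhere. Each of its trajectories runs from $\{f=\beta\}$ to $\partial\Omega$ in finite time. Hence $K$ is diffeomorphic to $\{f=\beta\}\times[0,1]$.

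Finally, let $n=2$ and let $p$ be an isolated point of $S$. Let $\Sigma_\beta$ be the component of $\{f\leq\beta\}$ containing $p$. Since $f$ has no small positive critical values, the inclusion $\Sigma_{\beta'}\subset\Sigma_\beta$ is a homotopy equivalence for $\beta'<\beta$. For small $\beta'$ it factors through a coordinate disc. So the compact surface $\Sigma_\beta$ is contractible, and is therefore a disc. The same is true after attaching the collar.
\end{proof}

\subsection{The blow-up at a fixed maximum}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Take a chart as in (A) with $G(0)=I$. It agrees with normal coordinates to first order, up to a rotation. Proposition \ref{prop:blowup} with $\sigma=\beta^{1/\gamma}$ gives convergence to $W_p=W_{I,f_\gamma}$. By Euler's identity, $1$ is a regular value of $f_\gamma$. So $f_\gamma>1$ on $\{W_p=0\}$, by Hopf's lemma as before.

For $|e|\leq1$ and $\varepsilon\in(0,1)$, let $Z=(z+\varepsilon e)\cdot\nabla W_p-(\gamma+2)W_p$. Then
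\[
\Delta Z=\gamma+\varepsilon\,e\cdot\nabla f_\gamma\quad\text{in }\{W_p>0\},
\]
and $Z$ grows at most polynomially, by \eqref{eq:C11}. Take $R$ large and then $\varepsilon=\varepsilon(R)$ small. Lemma \ref{lem:sign}, applied with a multiple of $f_\gamma$, gives
\[
z\cdot\nabla W_p+\varepsilon|\nabla W_p|\leq(\gamma+2)W_p\quad\text{in }B_{R/4}.
\]
As $R$ is arbitrary, $\{W_p=0\}$ is invariant under $z\mapsto tz$ for $t\geq1$. So $\{W_p>0\}$ is star-shaped. Its boundary is analytic by the argument of Step 2.

If $W_p(z)>0$, the rescaled solutions are positive near $z$ for small $\beta$. If $z$ is interior to $\{W_p=0\}$, they vanish near $z$ for small $\beta$, by Lemma \ref{lem:nondeg}(1) and the inequality $f_\gamma(z)>1$. Every point of $\partial\{W_p>0\}$ is a limit of points of both kinds, and a segment joining two such points meets the rescaled free boundary. This proves the local Hausdorff convergence.
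\end{proof}

\section{Maxima on a surface described by the Newton polygon}\label{sect:newton}

\subsection{Adapted coordinates}

Let $n=2$ and $p\in S$. After a linear change of coordinates, $f(0,\cdot)$ vanishes to order exactly $\gamma$. By the theorems of Weierstrass and Puiseux,
\begin{equation}\label{eq:roots}
f(x,y)=U(x,y)\prod_{l=1}^\gamma(y-r_l(x)),
\end{equation}
where $U>0$ is analytic and the $r_l$ are convergent Puiseux series of order at least $1$. For small real $x$ we have $|r_l-r_{l'}|\asymp|x|^{\ord(r_l-r_{l'})}$, with the convention $|x|^\infty=0$.

We recall how the roots determine the polygon. At a vertex $(I,J)$, the number $I$ is the sum of the $\gamma-J$ smallest orders of roots. An edge of slope $-1/s$ corresponds to the roots of order $s$. Our use of clusters of roots follows Phong and Stein \cite{PS97}.

\begin{lem}\label{lem:adapted}
There is an analytic function $\phi$ with $\phi(0)=0$ such that $(x,y-\phi(x))$ are adapted coordinates.
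\end{lem}

\begin{proof}
A \emph{cluster} is a set of the form $\cC=\{l:\ord(r_l-r_{l_0})\geq s\}$, with $s\in[1,\infty]$. Two clusters are nested or disjoint, and the number
\[
i(\cC)=\sum_{l\notin\cC}\ord(r_l-r_{l_0})
\]
does not depend on $l_0\in\cC$. Call $\cC$ \emph{heavy} if $|\cC|\geq3i(\cC)$. The set of all roots is heavy. Since $i(\cC)\geq\gamma-|\cC|$, a heavy cluster has at least $3\gamma/4$ elements. So the heavy clusters are nested, and there is a smallest one, $\cC$.

Being unique, $\cC$ is invariant under monodromy and complex conjugation. Hence the mean $\phi$ of the roots in $\cC$ is a real-analytic function of $x$. We replace $y$ by $y-\phi(x)$, and put
\[
q=|\cC|,\qquad i=i(\cC),\qquad a=\min_{l,l'\in\cC}\ord(r_l-r_{l'}).
\]
The roots in $\cC$ now have order at least $a$, with equality for one of them, and all other roots have smaller order. So $(i,q)$ is a vertex with $q\geq3i$, and the edge to its right has slope $-1/a$. If $a=\infty$, we are done.

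If $a<\infty$, the roots of $f^{[a]}(1,\cdot)$ are the coefficients of $x^a$ in the $r_l$ with $l\in\cC$. A root of multiplicity $q'$ corresponds to a cluster $\cC'\subsetneq\cC$ with $|\cC'|=q'$ and $i(\cC')=i+(q-q')a$. This cluster is not heavy, which is equivalent to $q'<3h$. The height of the next vertex is the multiplicity of $0$ as a root, so it is also less than $3h$. Thus $(i,q)$ is the last vertex with $q\geq3i$, and the coordinates are adapted.
\end{proof}

From now on the coordinates are adapted, and $\cC$ indexes the $q$ roots of order at least $a$. We have
\begin{equation}\label{eq:ineqs}
\gamma-q\leq i\leq h\leq q/3,\qquad h\geq\gamma/4.
\end{equation}
Let $\bar q\geq1$ be the largest integer less than $3h$. If $a<\infty$, put $\bar\imath=i+(q-\bar q)a$. Then $(\bar\imath,\bar q)$ lies on the line $I+aJ=i+aq$, and $3\bar\imath>\bar q$.

\subsection{The mass of a slice}

Fix a small box $\{|x|<r,\ |y|<r'\}$ with $r\ll r'$. We may take the adapted chart to be one of the charts of Section \ref{sect:analytic}, with the box inside $Q$. For $0<|x|<r$, define
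\[
\cM_\beta(x)=\int_{-r'}^{r'}w_\beta(x,y)\,\vartheta(x,y)\dd y,\qquad\sigma=\Big(\frac\beta{|x|^i}\Big)^{1/q}.
\]

\begin{lem}\label{lem:slice}
\begin{enumerate}
\item Let $(I,J)$ be $(i,q)$, or the preceding vertex if $i>0$, or $(\bar\imath,\bar q)$ if $a<\infty$. Then
\[
\cM_\beta(x)\leq C\beta\big(\beta/|x|^I\big)^{3/J}.
\]
\item Consider a sequence along which $\beta,\sigma\to0$, $x\to x_*$ and $|x|^a=O(\sigma)$. Suppose that $f(x+\sigma\xi,\sigma\eta)/\beta$ converges locally uniformly to a nonconstant polynomial $P(\eta)$. Then
\[
\frac{\cM_\beta(x)}{\beta\sigma^3}\to\omega(x_*,0)\,\mm(P).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $w_\beta(x,y)>0$, and let $\rho$ be the scale at $(x,y)$. By Proposition \ref{prop:apriori} and \eqref{eq:taylor}, $w_\beta(x,y)\leq C\beta\rho^2$, and $f\leq C\beta$ in the ball of radius $\rho$ around $(x,y)$. So $y$ lies in a component of
\[
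\Big\{y\in\RR:\prod_l|y-r_l(x)|\leq C\beta\Big\}
\]
of length $\ell\geq\rho$. There are at most $\gamma$ components, and one of length $\ell$ contributes at most $C\beta\ell^3$ to $\cM_\beta(x)$. A component contains a point at distance at least $c\ell$ from all the roots. Hence each of its points $y_0$ satisfies
\begin{equation}\label{eq:prod}
\prod_l\big(\ell+|y_0-r_l|\big)\leq C\beta.
\end{equation}

(1) Let $r_{l_0}$ be the root nearest to $y_0$, so that $|r_l-r_{l_0}|\leq2|y_0-r_l|$ for all $l$. Write $\ell=|x|^s$ with $s>0$. Then \eqref{eq:prod} gives
\[
|x|^{D_{l_0}(s)}\leq C\beta,\qquad\text{where }D_{l_0}(s)=\sum_l\min\{s,\ord(r_l-r_{l_0})\}.
\]
It suffices to prove that $D_{l_0}(s)\leq I+Js$, since then $|x|^I\ell^J\leq C\beta$.

Let $D(s)=\sum_l\min\{s,\ord r_l\}$. We claim that $D_{l_0}\leq D$ on $(0,a]$, and that the slope of $D_{l_0}$ beyond $a$ is at most $\bar q$.
\begin{itemize}
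\item If $l_0\in\cC$, the two functions agree on $(0,a]$. Beyond $a$, the slope of $D_{l_0}$ is at most the multiplicity of a root of $f^{[a]}(1,\cdot)$, which is at most $\bar q$.
\item If $l_0\notin\cC$, they agree up to $s=\ord r_{l_0}$. After that, the slope of $D_{l_0}$ is at most $\gamma-q\leq\bar q$, by \eqref{eq:ineqs}, while the slope of $D$ is at least $q$ up to $s=a$.
\end{itemize}
Each of the three pairs $(I,J)$ satisfies $J\geq\bar q$ and $D(s)\leq I+Js$ on $(0,a]$. So the claim implies (1).

(2) By Lemma \ref{lem:unique}, the profile for $P(\eta)$ does not depend on $\xi$. It is therefore the compactly supported one-dimensional solution, divided by $H^{22}(x_*,0)$. By Proposition \ref{prop:blowup}, for large fixed $K$ the interval $|y|\leq K\sigma$ contributes $(\omega(x_*,0)\mm(P)+o(1))\beta\sigma^3$.

Now consider a component containing a point $y_0$ with $|y_0|\geq K\sigma$. By the proof of (1), $\ell\leq C\sigma$. So for large $K$ we have $\ell\leq|y_0|$, and $|r_l|\leq|y_0|/2$ for $l\in\cC$. For $l\notin\cC$ we use
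\[
\ell+|y_0-r_l|\geq\frac{\ell\,|r_l|}{2|y_0|},
\]
which follows by distinguishing whether $|r_l|\leq2|y_0|$ or not. Then \eqref{eq:prod} gives $|y_0|^q(\ell/|y_0|)^{\gamma-q}|x|^i\leq C\sigma^q|x|^i$, and hence
\[
(\ell/\sigma)^{\gamma-q}\leq CK^{\gamma-2q}.
\]
Recall that $2q>\gamma$. If $q=\gamma$, no such component exists for large $K$. Otherwise $\ell/\sigma$ is uniformly small for large $K$. Letting $K\to\infty$ proves (2).
\end{proof}

To verify \eqref{eq:mq}, note that the one-dimensional solution for $\eta^q$ is even and that $W'=\eta^{q+1}/(q+1)-\eta$ on its support. So the support ends at $\eta_*=(q+1)^{1/q}$, and
\[
\int_\RR W=\frac12\int_\RR\eta^2W''=\int_0^{\eta_*}(\eta^{q+2}-\eta^2)\dd\eta=\frac{2q}{3(q+3)}\,\eta_*^3.
\]
We will also use the scaling law $\mm(P(t\,\cdot))=t^{-3}\mm(P)$ for $t>0$.

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
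Suppose first that $q>3i$ and $a<\infty$. Let $t=\beta^{1/(i+qa)}$, so that $\beta t^{1+3a}=\beta^{1+1/h}$. Lemma \ref{lem:slice}(1) gives
\begin{equation}\label{eq:dom}
\frac{\cM_\beta(t\xi)}{\beta t^{3a}}\leq C\min\big\{|\xi|^{-3i/q},|\xi|^{-3\bar\imath/\bar q}\big\}.
\end{equation}
The right-hand side is integrable on $\RR$. In particular, the mass concentrates at $p$.

\emph{Case (1).} Here $(i,q)=(0,\gamma)$. In the variables $(x,y)=t(\xi,\eta)$, the function $w_\beta/(\beta t^2)$ converges locally uniformly to the profile for $f_\gamma$. By \eqref{eq:roots}, the part of its support with $|\xi|\leq K$ lies in $|\eta|\leq C(1+K)$. The region $|\xi|>K$ is controlled by \eqref{eq:dom}. Letting $K\to\infty$ shows that $W_p$ is integrable and proves the formula.

\emph{Case (2).} Fix $\xi_0\neq0$. Since $a>1$,
\[
f(t\xi_0+t^a\xi,\,t^a\eta)/\beta\to f^{[a]}(\xi_0,\eta)
\]
locally uniformly. At $x=t\xi_0$, the scale $\sigma$ is a constant multiple of $t^a$. Lemma \ref{lem:slice}(2) and scaling give
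\[
\frac{\cM_\beta(t\xi_0)}{\beta t^{3a}}\to\omega(p)\,\mm\big(f^{[a]}(\xi_0,\cdot)\big).
\]
We conclude by \eqref{eq:dom} and dominated convergence. The limit is positive because $f^{[a]}(\xi_0,0)<1$ for small $\xi_0$.

\emph{Case (3).} Now $h=i=q/3$. Let $\theta_a=1/(i+qa)$ and $\theta_b=1/(i+qb)$, so that $0\leq\theta_a<\theta_b$. The preceding vertex $(I,J)$ satisfies $3I<J$ and $I+bJ=i+bq$. By Lemma \ref{lem:slice}(1), the region $|x|\leq\beta^{\theta_b}$ carries mass at most
\[
C\beta^{1+\theta_b(1+3b)}=C\beta^{1+3/q}.
\]
If $a<\infty$, the pair $(\bar\imath,\bar q)$ gives the same bound for the region $|x|\geq\beta^{\theta_a}$.

In the remaining region we substitute $|x|=\beta^\theta$, with $\theta_a<\theta<\theta_b$. For fixed $\theta$ we have $\sigma=|x|^s$ with $b<s<a$. The only point of the polygon minimizing $I+sJ$ is $(i,q)$, and $s>1$. Hence
\[
f(x+\sigma\xi,\sigma\eta)/\beta\to c_0(\operatorname{sgn}x)^i\eta^q.
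\]
As $f\geq0$, it follows that $c_0>0$ and that $i,q$ are even. By Lemma \ref{lem:slice}, the quantity $|x|\cM_\beta(x)/\beta^{1+3/q}$ is uniformly bounded and converges to $\omega(p)\mm_qc_0^{-3/q}$. Since $|\mathrm dx|/|x|=|\log\beta|\dd\theta$, dominated convergence gives the stated constant, the factor $2$ coming from the two signs of $x$. The mass outside any neighborhood of $p$ is $O(\beta^{1+3/q})$, so the limit is a multiple of $\delta_p$.

\emph{Case (4).} Here $f=y^q(A(x)+O(y))$ with $A(x)=c_0x^i+O(x^{i+1})$. So $q$ is even and $A(x)>0$ for $0<|x|<r$. For each such $x$, Lemma \ref{lem:slice} and its proof show that the mass of the slice concentrates at $y=0$, and that
\[
\frac{\cM_\beta(x)}{\beta^{1+3/q}}\to\mm_q\,\omega(x,0)A(x)^{-3/q},\qquad\frac{\cM_\beta(x)}{\beta^{1+3/q}}\leq C|x|^{-3i/q}.
\]
The bound is integrable, so $\mu_p=\mm_q\,\omega A^{-3/q}\dd x$ on $\{y=0\}$. On this curve, $\partial_{\mathbf n}^qf/q!=A\,(H^{22})^{q/2}$, and arc length is $(H^{22})^{1/2}\vartheta\dd x$. This gives the stated density.

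To finish, cover $S$ by finitely many of the boxes above. The global order of $m(\beta)$ is the largest of the corresponding local orders. Since any point of $S$ can be added to the cover, this order is given by the maximum of $(h_p,k_p)$ over all of $S$. The description of $\mu$ follows.
\end{proof}

\section{Maxima of infinite order}\label{sect:flat}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Choose a smooth $\chi:[0,\infty)\to[0,1]$ such that $\chi=0$ on $[0,1]$, $\chi(2)=1$, $\chi(3)=0$ and $\chi=1$ on $[4,\infty)$, and such that $\chi$ is strictly monotone on $[1,2]$ and on $[2,3]$. Fix $p_1\neq p_2$, a small $s_1>0$, and let $s_{l+1}=s_l^3$. For $j\geq1$, put
\[
(r_{1,j},r_{2,j})=\begin{cases}(s_{2j},s_{2j+1})&\text{if $j$ is even},\\(s_{2j+1},s_{2j})&\text{if $j$ is odd}.\end{cases}
\]
Define
\[
\psi_j=\prod_{i=1}^2\chi\Big(\frac{\dist(\cdot,p_i)}{r_{i,j}}\Big),\qquad f=\sum_{j\geq1}\varepsilon_j\psi_j,\qquad g=\frac12-f,
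\]
where $\varepsilon_j>0$ satisfy $\varepsilon_j\|\psi_j\|_{C^j}\leq4^{-j}$ and $\varepsilon_{j+1}\leq\varepsilon_js_{2j+1}^3$. Then $g$ is smooth with values in $(0,1)$, and $S=\{p_1,p_2\}$. Let $\beta_j=4\varepsilon_{j+1}$. Note that $\beta_j=o(\varepsilon_js_{2j+1}^2)$.

On $B(p_i,r_{i,j})$ we have $f\leq\beta_j/2$. By Lemma \ref{lem:nondeg}(2), the mass of $w_{\beta_j}$ in this ball is at least $c\beta_jr_{i,j}^{n+2}$. Outside the two balls $B(p_i,4r_{i,j})$ we have $f\geq\varepsilon_j$. Since $w_{\beta_j}\leq C\beta_j$, Lemma \ref{lem:nondeg}(1) shows that, for large $j$, $w_{\beta_j}$ vanishes outside the balls $B(p_i,5r_{i,j})$. So the mass near $p_i$ is at most $C\beta_jr_{i,j}^n$. Since $s_{2j+1}^n=o(s_{2j}^{n+2})$, the measures $w_{\beta_j}/m(\beta_j)$ tend to $\delta_{p_1}$ along even $j$ and to $\delta_{p_2}$ along odd $j$.

Next, let $r=r_{1,j}$ and $\Theta=\{r<\dist(\cdot,p_1)<3r\}$. On $\overline\Theta$, the function $f$ equals $\varepsilon_j\chi(\dist(\cdot,p_1)/r)$ plus a constant that is at most $\beta_j/2$. Hence $w_\beta>0$ on $\partial\Theta$ for $\beta\geq\beta_j$, and $w_{2\varepsilon_j}>0$ on $\overline\Theta$. On the other hand, $w_{\beta_j}$ vanishes on $\{\dist(\cdot,p_1)=2r\}$ for large $j$, again by Lemma \ref{lem:nondeg}(1).

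By continuity, there is a largest $\beta_j^*\in[\beta_j,2\varepsilon_j)$ such that $w_{\beta_j^*}$ has a zero in $\Theta$. For $\beta>\beta_j^*$ we have $\Delta_\Gamma w_\beta=f-\beta$ in all of $\Theta$, and this identity passes to the limit $\beta\searrow\beta_j^*$. So $f=\beta_j^*$ almost everywhere on $\Theta\cap\{w_{\beta_j^*}=0\}$. The level sets of $f$ in $\Theta$ are null sets. Thus $\Theta\cap\{w_{\beta_j^*}=0\}$ is nonempty and has measure zero. All its points are free boundary points at which the zero set has density zero.
\end{proof}

\section{Miscellanea}\label{sect:misc}

\subsection{Examples}\label{ssect:examples}

At a nondegenerate maximum, $f_2=z^\top Az$ with $A$ positive definite. Direct substitution shows that, in every dimension,
\[
W_p(z)=\frac{(1-z^\top Bz)_+^2}{4\tr B},\qquad\text{where }B+\frac{2B^2}{\tr B}=A.
\]
To find $B$, solve $t_l+2t_l^2=a_l/T$ with $t_l>0$ for each eigenvalue $a_l$ of $A$, and choose the unique $T>0$ with $\sum t_l=1$. The eigenvalues of $B$ are then $Tt_l$. This recovers the ellipses of \cite{FNV26}; see \cite{Kit26} for the fractional analogue.

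If all maxima are nondegenerate, the weight of $p$ in $\mu$ is therefore proportional to $(\tr B)^{-1}(\det B)^{-1/2}$. For $n=2$ this is homogeneous of degree $-2$ in $A$, so the exponent $-3/2$ in \cite[Theorem 4.1]{FNV26} should read $-2$.

In the following examples the coordinates are adapted, and we take $\omega(p)=1$.
\begin{itemize}
\item For $f=y^2+x^4$ we are in case (2), with $\kappa=11/4$. For $f=y^4+x^2y^2+x^6$ we are in case (1), with $\kappa=2$. These are the rates found in \cite{FNV26}.
\item For $f=y^8+x^2y^6+x^{10}$, the example discussed heuristically in \cite[Section 7.2]{FNV26}, we have $(i,q)=(2,6)$, $b=1$ and $a=4/3$. The mass of $w_\beta$ near $p$ is
\[
\Big(\frac{\sqrt7}{45}+o(1)\Big)\beta^{3/2}|\log\beta|.
\]
It is spread evenly, on a logarithmic scale, over $\beta^{1/8}<|x|<\beta^{1/10}$.
\item For $f=(x+y)^2y^6$, the local limit is a Dirac mass at the crossing of the two lines of maxima. For $f=(x+y)^2y^8$, it is spread along $\{y=0\}$, with density comparable to $|x|^{-3/4}$.
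\end{itemize}

Finally, let $f=(y^2-x^4)^2$. The blow-up at the points $(x,0)$ with $x^8=\lambda\beta$, at scale $x^2$, has datum $\lambda(\eta^2-1)^2$. The profile is positive at $\eta=0$ for small $\lambda$ and vanishes there for large $\lambda$. At the threshold, the argument of Section \ref{sect:flat} shows that $\{\eta=0\}$ is a line of singular points. Nevertheless, the free boundary of $u_M$ is smooth for all small $M$.

\subsection{Signals of lower regularity}

Let $g$ satisfy (A). Let $\tilde g$ be a continuous signal with the same set of maxima, such that $\tilde f=\max\tilde g-\tilde g$ satisfies $\tilde f/f\to1$ at $S$. The comparison principle in the proof of Lemma \ref{lem:basic} gives, for every $\varepsilon\in(0,1)$ and all small $\beta$,
\[
(1+\varepsilon)\,w_{\beta/(1+\varepsilon)}\leq\tilde w_\beta\leq(1-\varepsilon)\,w_{\beta/(1-\varepsilon)}.
\]
Hence Theorem \ref{thm:main}(1) and Theorem \ref{thm:surface} hold for $\tilde g$, with the same exponents and the same limit measure. This covers, for instance, $C^2$ signals with nondegenerate maxima. It does not cover the non-polynomial homogeneous functions allowed in \cite[Theorem 2]{FNV26}.

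\end{document}
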